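\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathrm P}
\newcommand{\W}{\mathcal W}
\newcommand{\Smpl}{\mathsf{Smpl}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Estimation beyond the sample for (sparse) exchangeable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $p$-sampling of a graph keeps each vertex independently with probability $p$ and discards the vertices left isolated. We determine how well one $p$-sampling reveals the local structure of the graph it came from. The result covers every statistic computed by a bounded exploration from a random vertex, such as the number of vertices, the degree counts, the clustering coefficient and the frequency of any given neighborhood. For $p\le 1/2$, all such nonzero statistics have the same minimax rate, $N^{-p/(2(1-p))}$ up to logarithmic factors, where $N$ is an effective number of vertices. No model is assumed and the degrees need not be bounded. In particular, local structure can be recovered if and only if $p\log N\to\infty$. For a graphex process observed at size $s$, the same estimator predicts every local statistic at size $t\ge2s$ at rate $N^{-s/t}$, again up to logarithmic factors, and this is optimal for the number of vertices. For polynomially sparse graphexes, prediction is possible for $t=o(s\log s)$ and, uniformly, no further.
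\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A network dataset is usually a small part of a larger network, and the questions of interest concern the larger one. The theory of sparse exchangeable graphs \cite{CF17,VR15,BCCH18} gives this situation a precise form. A parameter $\W$, the graphex, generates a growing family of graphs $(G_s)_{s>0}$. Veitch and Roy \cite{VR19} showed that, for $s<t$, the graph $G_s$ arises from $G_t$ by \emph{$p$-sampling} with $p=s/t$: each vertex is kept independently with probability $p$, and the vertices left isolated are discarded. They also showed that the dilated empirical graphon of $G_s$ recovers the law of $G_r$, for every fixed $r$, as $s\to\infty$. This notion of convergence is now well understood \cite{BCCV19,BCCL18}.

These results describe graphs much smaller than the observation, and the estimator is not suited to larger ones. For example, if the process consists of isolated edges, then $G_t$ has about $(t/s)^2$ times as many vertices as $G_s$, all of degree one. The dilated empirical graphon predicts the factor $(t/s)(1-e^{-t/s})$, and vertices of every degree. The difficulty is that most vertices of $G_t$ have not been seen, and those that have been seen have lost most of their neighbors. We address two questions:
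\begin{enumerate}
\item How accurately can the local structure of an arbitrary graph be recovered from one $p$-sampling?
\item Given a graphex process at size $s$, up to what size $t$ can its local structure be predicted?
\end{enumerate}
The first question involves no model. For the degree counts and the number of components it goes back to Frank \cite{Fra78,Fra80}.

In a heavy-tailed graph, even the ball of radius two around a typical vertex may be enormous. We therefore describe local structure through explorations of bounded length.

\begin{defn}[Informal]
A \emph{crawl} starts from a root and asks a bounded number of times for a random neighbor of a vertex it has already seen. It then outputs a number in $[-1,1]$ that depends on the subgraph it has found. The associated \emph{local statistic} $T(G)$ is the sum, over all roots, of the expected output.
\end{defn}

Examples are the number $v(G)$ of vertices, the number of vertices of a given degree, and the sum of the local clustering coefficients. So is the frequency of any given neighborhood, so local statistics include all those of Benjamini--Schramm convergence \cite{BS01}.

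Nothing can be learned about a star unless its center is sampled, so the accuracy must depend on how evenly the graph is spread over its vertices. We measure this by an \emph{effective size} $N(G)$, the reciprocal of the expected number of intersections of two short independent random walks. It is of order $v(G)$ for regular graphs of any degree and for graphs of bounded mean square degree. It is always at least a constant times $v(G)/d_{\max}(G)$.

Our first main result (Theorem~\ref{thm:finite}) says that all local statistics are equally hard to estimate. For every local statistic $T\not\equiv0$ and every $p\le1/2$,
\[
\inf_{\hat T}\ \sup_{G:\,N(G)\ge N}\ \frac{\E|\hat T-T(G)|}{v(G)}
\quad\text{is}\quad N^{-\frac{p}{2(1-p)}}
\]
up to a power of $2+p\log N$. Hence a vanishing fraction of the vertices suffices to recover the local structure, and the threshold for that fraction is $1/\log N$. Above the threshold one can construct from the sample a graph that has, asymptotically, the right number of vertices and all the right local statistics (Corollary~\ref{cor:recover}).

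The estimator is explicit. Let $H$ be the sample. The expected value of $T$ on a $z$-sampling of $H$ is a polynomial $\Phi_H(z)=\sum_j c_j(H)z^j$. Evaluating it at $z=1/p$ formally undoes the sampling and gives an unbiased estimator, whose variance can be exponentially large in the degrees. We damp the high-order terms:
\begin{equation}\label{eq:est}
\hat T_\lambda=\sum_j \Prob\bigl(\Poi(\lambda)\ge j+M\bigr)\,p^{-j}c_j(H).
\end{equation}
Here $M$ is a constant depending on the length of the crawl, and $\lambda$ is of order $p\log N$. The analysis rests on a comparison that holds for every graph: sampling with a \emph{complex} probability $z$ in the disc $|1-z|<1$ is dominated by sampling with the real probability $1-|1-z|$.

Our second main result (Theorem~\ref{thm:graphex}) concerns graphex processes. From $G_s$, the estimator \eqref{eq:est} predicts $T(G_t)$ at the faster rate $N^{-s/t}$, and this exponent is optimal for the number of vertices. For graphexes with at least $t^{1+\sigma}$ vertices at size $t$ and a moment condition on the degrees, the prediction horizon is $s\log s$ (Corollary~\ref{cor:horizon}). These include the sparse models of Caron and Fox. No regular variation is assumed.

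Our approach comes from the theory of unseen species, which is essentially the case of a disjoint union of cliques. There the unbiased estimators are due to Goodman \cite{Goo49} and Good and Toulmin \cite{GT56}. Smoothing was introduced by Efron and Thisted \cite{ET76}. Orlitsky, Suresh and Wu \cite{OSW16} introduced Poisson smoothing and found the logarithmic horizon; see also \cite{VV16}. Polyanskiy and Wu \cite{PW19} obtained both of our exponents for counting species. The use of analytic interpolation, and the exponential test functions in our lower bounds, follow that paper and earlier work on population recovery \cite{MS13,PSW17,DOS20}. Comparing complex with real parameters is a device from percolation theory \cite{Kes81}. What is new here is the passage to arbitrary graphs and to all local statistics, in both the upper and the lower bound.

For graphs, the closest work is by Klusowski and Wu \cite{KW20}. They find the sample complexity of counting the components of a chordal graph, using a smoothed estimator among others, and show that very high degrees or long induced cycles limit the attainable accuracy. Subgraph counts, which are polynomials of bounded degree in the sampling indicators and need no extrapolation, are treated in \cite{KW18,BDM22}. Zhang, Kolaczyk and Spencer \cite{ZKS15} estimate degree distributions by penalized inversion. For graphex processes, subsampling estimators appear in \cite{NRSV21}, and \cite{XZPZ26} extrapolates by fitting a parametric tail. Our crawls are a variant of the random neighbor model of property testing \cite{CFPS20}.

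We do not determine the power of the logarithm, and our constants grow quickly with the length of the crawl. The rate $p$, or the ratio $s/t$, is assumed known.

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:sampling} develops sampling with a complex parameter. Section~\ref{sec:finite} treats finite populations and Section~\ref{sec:graphex} treats graphex processes.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and isolated vertices are disregarded. Thus $v(G)$ counts the vertices of positive degree $d(u)=d_G(u)$, and sums over vertices range over these. For a complex random variable, $\Var Z=\E|Z-\E Z|^2$ and $\sd Z=(\Var Z)^{1/2}$.

\begin{defn}
A \emph{$p$-sampling} $\Smpl(G,p)$ is the induced subgraph $G[U]$, unlabeled and without its isolated vertices, where $U$ contains each vertex independently with probability $p$.
\end{defn}

\begin{defn}
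A \emph{$k$-crawl} is a rule that explores a graph from a root $x_0$ by making $k\ge1$ queries. A query $(u,X)$ names a vertex $u$ and a set of vertices $X$, all seen already. It returns a uniformly random neighbor of $u$ outside $X$, or reports that there is none. The first query is $(x_0,\emptyset)$. The rule observes only which queries failed and the equalities and adjacencies among the vertices seen. From these it determines each further query and, at the end, an output in $[-1,1]$. The associated \emph{local statistic} is
\[
T(G)=\sum_{x_0}\E[\text{output of the crawl from }x_0].
\]
\end{defn}

Clearly $T$ is additive over disjoint unions and $|T(G)|\le v(G)$. Excluding the vertices already seen lets a crawl perform a bounded breadth-first search. This gives the degree counts, the number of vertices whose ball of a given radius is a given rooted graph, and the number of components of bounded size. Taking $X=\emptyset$ gives the traces of the powers of the random walk matrix.

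Fix a $k$-crawl and its statistic $T$. Constants $c,C>0$ depend only on $k$ unless stated otherwise, and may change from line to line.

\begin{defn}
Let $w_j(u)=\sum_x\Prob_x(X_j=u)$, where $(X_j)$ is simple random walk on $G$ started at $x$. Put
\[
K(G)=\sum_u\Bigl(\sum_{j=0}^kw_j(u)\Bigr)^2,\qquad N(G)=\frac{v(G)^2}{K(G)}.
\]
We call $N(G)$ the \emph{effective size} of the nonempty graph $G$.
\end{defn}

We have $w_0=1$ and $\sum_uw_j(u)=v(G)$. Also $w_j\le d$, since $w_0\le d$ and the degree measure is invariant for the walk. Therefore
\begin{equation}\label{eq:K}
v(G)\le K(G)\le(k+1)^2\min\Bigl\{\sum_ud(u)^2,\ v(G)\,d_{\max}(G)\Bigr\}.
\end{equation}
If every component of $G$ is regular, then $K(G)=(k+1)^2v(G)$.

A \emph{graphex} $\W=(I,S,W)$ consists of a number $I\ge0$, a function $S:\mathbb R_+\to\mathbb R_+$ and a symmetric function $W:\mathbb R_+^2\to[0,1]$, subject to the integrability conditions of \cite{VR19}. Take a unit-rate Poisson process of points $(\theta,\vartheta)\in\mathbb R_+^2$, and regard each point as a vertex with label $\theta$. Join distinct points independently with probability $W(\vartheta,\vartheta')$. Attach leaves to each point, with labels forming a Poisson process of rate $S(\vartheta)$. Finally add isolated edges, with pairs of labels forming a Poisson process of rate $I$. The \emph{graphex process} at size $s$ is the unlabeled graph $G_s$ formed by the edges with both labels in $[0,s]$. We omit loops, and write $D(x)=S(x)+\int W(x,y)\,dy$.

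Given $G_t$, the labels of its vertices may be taken independent and uniform on $[0,t]$ \cite[Lemma 3.1]{VR19}. Hence, for $s\le t$,
\begin{equation}\label{eq:proj}
\text{given $G_t$, the graph $G_s$ is distributed as }\Smpl(G_t,s/t).
\end{equation}
The same holds with $[0,s]$ replaced by any subinterval of $[0,t]$ of length $s$. By construction, disjoint intervals of labels span independent graphs.

\section{Sampling}\label{sec:sampling}

In this section we let the sampling probability be complex, and bound the resulting means and variances uniformly over graphs.

\begin{defn}
The \emph{sampling polynomial} $\Phi_G$ is the polynomial with $\Phi_G(z)=\E\,T(\Smpl(G,z))$ for $z\in[0,1]$.
\end{defn}

Thus $\Phi_G(1)=T(G)$. A $z$-sampling of a $p$-sampling is a $pz$-sampling, so we have the polynomial identity
\begin{equation}\label{eq:semi}
\E\,\Phi_{\Smpl(G,p)}(z)=\Phi_G(pz),\qquad z\in\mathbb C.
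\end{equation}

The key observation is that a crawl of $G[U]$ is a decision tree that finds few elements of $U$, although it may examine many vertices outside $U$. Fix a root $x_0$ in $G$, and draw $k$ independent uniform orderings of the vertices of $G$. First examine whether $x_0\in U$. To answer the $i$th query $(u,X)$, go through the $G$-neighbors of $u$ outside $X$ in the $i$th ordering, and return the first one that lies in $U$. This simulates the crawl of $G[U]$ exactly. Call the run \emph{void} if $x_0\notin U$ or if the first query fails.

Let $\ell$ index the triples consisting of a root, a choice of orderings, and a non-void leaf of the resulting decision tree. Let $\omega_\ell$ be the probability of the orderings and $o_\ell$ the output. Let $A_\ell$ and $B_\ell$ be the sets of examined vertices found to be inside and outside $U$. Then $A_\ell$ is the set of vertices seen by the crawl, so $|A_\ell|\le k+1$. For every $U$,
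\begin{equation}\label{eq:tree}
\begin{aligned}
T(G[U])&=\sum_\ell\omega_\ell\,o_\ell\,1[A_\ell\subseteq U,\ B_\ell\cap U=\emptyset],\\
v(G[U])&=\sum_\ell\omega_\ell\,1[A_\ell\subseteq U,\ B_\ell\cap U=\emptyset].
\end{aligned}
\end{equation}

For the rest of the section, $z$ is complex with $|1-z|<1$, and
\[
y=1-|1-z|\in(0,1].
\]
Note that $y\le|z|\le2$.

\begin{lem}\label{lem:dom}
For every graph $G$, we have $|\Phi_G(z)|\le(|z|/y)^{k+1}\,\E\,v(\Smpl(G,y))$.
\end{lem}

\begin{proof}
By \eqref{eq:tree}, $\Phi_G(z)=\sum_\ell\omega_\ell o_\ell z^{|A_\ell|}(1-z)^{|B_\ell|}$. Its modulus is at most
\[
(|z|/y)^{k+1}\sum_\ell\omega_\ell\,y^{|A_\ell|}(1-y)^{|B_\ell|},
\]
and the last sum is $\E\,v(\Smpl(G,y))$.
\end{proof}

For the variance we need two facts about $K$. Let $\chi_u(G)$ be the sum, over all roots, of the probability that the crawl sees $u$. It is zero if $u$ is isolated.

\begin{lem}\label{lem:K}
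For every graph $G$ and $\rho\in(0,1]$,
\[
\sum_u\chi_u(G)^2\le CK(G)\qquad\text{and}\qquad\E\,K(\Smpl(G,\rho))\le C\rho^{-2k}K(G).
\]
\end{lem}

\begin{proof}
If the crawl sees $u$, then there is a walk $u_0,\dots,u_j=u$ from the root, with $j\le k$, whose steps were returned by queries at increasing times. A query at a vertex of degree $d$ excludes at most $k$ vertices. It therefore returns a given vertex with conditional probability at most $1/\max(1,d-k)\le(k+1)/d$. Summing over the walks and the at most $2^k$ sets of times gives $\chi_u\le2^k(k+1)^k\sum_jw_j(u)$. This proves the first claim.

For the second, let $Y(u)$ be the number of sampled neighbors of $u$, a binomial variable with parameters $d=d_G(u)$ and $\rho$. For an integer $r\ge1$,
\[
\E(1+Y(u))^{-r}\le r!\,\E\frac1{(Y(u)+1)\cdots(Y(u)+r)}\le\frac{r!}{(\rho d)^r}.
\]
The value of $w_j(u)$ in the sample is at most the sum, over the walks $u_0,\dots,u_j=u$ of $G$, of $\prod_{i<j}2/(1+Y(u_i))$. By H\"older's inequality with $r=2j$, this product has $L^2$ norm at most $C\rho^{-j}\prod_{i<j}1/d_G(u_i)$. By Minkowski's inequality, the sample value of $\sum_jw_j(u)$ has $L^2$ norm at most $C\rho^{-k}$ times its value in $G$. Square and sum over $u$.
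\end{proof}

The main result of the section is the following bound.

\begin{thm}\label{thm:var}
Let $G$ be a graph, $p\in(0,1]$ and $H=\Smpl(G,p)$. Then
\[
\Var\Phi_H(z)\le Cy^{-2k-4}\,\E\,K(\Smpl(G,py))\le Cp^{-2k}y^{-4k-4}K(G).
\]
\end{thm}

\begin{proof}
Applying \eqref{eq:tree} to a $z$-sampling of $U$ gives, first for $z\in[0,1]$ and then for all $z$,
\[
\Phi_{G[U]}(z)=\sum_\ell\omega_\ell o_\ell\,z^{|A_\ell|}\,1[A_\ell\subseteq U]\,(1-z)^{|B_\ell\cap U|}.
\]
Let $\partial_u$ be the difference between the values of this expression at $U\cup\{u\}$ and at $U\setminus\{u\}$. Only terms with $u\in A_\ell\cup B_\ell$ contribute, and those with $u\in B_\ell$ acquire a factor $(1-z)-1=-z$. Let $U'$ keep each element of $U$ independently with probability $y$. Taking moduli as in Lemma~\ref{lem:dom},
\[
|\partial_u|\le(|z|/y)^{k+2}\,y\,\E[J_u\mid U],
\]
where
\[
J_u=\sum_{\ell:\,u\in A_\ell\cup B_\ell}\omega_\ell\,1\bigl[A_\ell\setminus\{u\}\subseteq U',\ (B_\ell\setminus\{u\})\cap U'=\emptyset\bigr].
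\]

The terms of $J_u$ with $u\in A_\ell$ add up to $\chi_u(G[U'\cup\{u\}])$. The terms with $u\in B_\ell$ count the non-void runs on $U'\setminus\{u\}$ that examine $u$. Such a run agrees with the corresponding run on $U'\cup\{u\}$ until $u$ is examined. At that point the latter run returns $u$, and so it is non-void and sees $u$. Hence $J_u\le2\chi_u(G[U'\cup\{u\}])$.

Now let $U$ be the random set defining $H$. The Efron--Stein inequality and Jensen's inequality give
\[
\Var\Phi_H(z)\le p\sum_u\E|\partial_u|^2\le4(|z|/y)^{2k+4}\,py^2\sum_u\E\,\chi_u(G[U'\cup\{u\}])^2.
\]
The event $u\in U'$ has probability $py$ and is independent of $U'\cup\{u\}$. So the right side equals
\[
4(|z|/y)^{2k+4}\,y\,\E\sum_{u\in U'}\chi_u(G[U'])^2.
\]
Since $G[U']$ is a $py$-sampling of $G$, both inequalities follow from Lemma~\ref{lem:K}.
\end{proof}

\begin{remark}
For $p>1/2$ we may take $z=1/p$. Then $\Phi_H(1/p)$ is unbiased for $T(G)$, with standard deviation at most $C(2p-1)^{-2k-2}N(G)^{-1/2}v(G)$. From now on we assume $p\le1/2$.
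\end{remark}

\section{Estimation for finite populations}\label{sec:finite}

Here the population is a fixed unknown graph $G$, and the observation is $H=\Smpl(G,p)$. We first analyze the estimator, then construct pairs of priors that the sample cannot tell apart, and finally combine the two.

It is convenient to use the variable $\zeta=1/z$, in which the disc $|1-z|<1$ becomes the half-plane $\Re\zeta>1/2$. Indeed,
\begin{equation}\label{eq:y}
1-|1-1/\zeta|\ \ge\ \tfrac12\bigl(1-|1-1/\zeta|^2\bigr)=\frac{\Re\zeta-1/2}{|\zeta|^2}.
\end{equation}
The function $f(\zeta)=\Phi_G(1/\zeta)$ is controlled on $\Re\zeta>1/2$, and the sample estimates it accurately on $\Re\zeta>1/(2p)$. We want its value at the intermediate point $\zeta=1$.

\subsection{The estimator}

Let $M=5k+5$ and $b=1/(2p)\ge1$, and define $\hat T_\lambda$ by \eqref{eq:est}. The next lemma will be used with $a=1/2$ here and with $a=0$ in Section~\ref{sec:graphex}.

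\begin{lem}\label{lem:interp}
Let $a\in\{0,1/2\}$ and let $f$ be analytic on $\Re\zeta>a$. Let $H$ be a random graph with $\E\,\Phi_H(1/(p\zeta))=f(\zeta)$ for $\Re\zeta>b$. Suppose that, for all $\delta\in(0,1/4]$,
\begin{align*}
|f(\zeta)|&\le V\delta^{-M}\max(1,|\zeta|)^{M-1}&&\text{if }\Re\zeta\ge a+\delta,\\
\sd\Phi_H(1/(p\zeta))&\le\Sigma\,\delta^{-M}|\zeta|^{M-1}&&\text{if }\Re\zeta=b+\delta.
\end{align*}
Then, for all $\lambda\ge0$,
\[
\|\hat T_\lambda-f(1)\|_{L^2}\le C(1+\lambda)^{2M}\bigl(Ve^{-(1-a)\lambda}+\Sigma\,e^{(b-1)\lambda}\bigr).
\]
\end{lem}

\begin{proof}
Take $\delta=1/(4(1+\lambda))$, so that $e^{\lambda\delta}\le2$. On the line $\Re\zeta=b+\delta$ we have $\zeta^{-n}(\zeta-1)^{-1}=\sum_{m\ge n}\zeta^{-m-1}$. Termwise Laplace inversion gives, for $n\ge1$,
\[
\frac1{2\pi i}\int_{\Re\zeta=b+\delta}\frac{e^{\lambda(\zeta-1)}}{\zeta^n(\zeta-1)}\,d\zeta=e^{-\lambda}\sum_{m\ge n}\frac{\lambda^m}{m!}=\Prob(\Poi(\lambda)\ge n).
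\]
Therefore
\[
\hat T_\lambda=\frac1{2\pi i}\int_{\Re\zeta=b+\delta}\Phi_H\Bigl(\frac1{p\zeta}\Bigr)\frac{e^{\lambda(\zeta-1)}}{\zeta^M(\zeta-1)}\,d\zeta.
\]
On this line $|\zeta||\zeta-1|\ge\delta^2+(\Im\zeta)^2$. Minkowski's inequality then gives
\[
\sd\hat T_\lambda\le\Sigma\,\delta^{-M-1}e^{(b-1)\lambda}.
\]

By Fubini's theorem, $\E\hat T_\lambda$ is the same integral with $f$ in place of $\Phi_H$. The integrand is $O(|\zeta|^{-2})$ in the strip $a+\delta\le\Re\zeta\le b+\delta$, so we may move the contour to $\Re\zeta=a+\delta$. This picks up the residue $f(1)$. On the new line $|\zeta|\ge\delta$ and $|\zeta-1|\ge1/4$, so the remaining integral is at most $CV\delta^{-2M}e^{-(1-a)\lambda}$ in modulus.
\end{proof}

\subsection{Indistinguishable populations}

The priors will be disjoint unions of Poisson numbers of small graphs. We start with two general lemmas, which will also serve in Section~\ref{sec:graphex}.

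\begin{lem}\label{lem:tv}
Let $\tilde\nu_l\ge p^3(l+1)^{-4}/16$ for $l\ge0$. Let $\tilde h(w)=\sum_l\tilde\alpha_lw^l$ have real coefficients and satisfy $|\tilde h|+|\tilde h''|\le p^2\eta$ on the open unit disc. Suppose $\epsilon|\tilde\alpha_l|\le\tilde\nu_l$ for all $l$. Then the two sequences of independent Poisson variables with means $L(\tilde\nu_l\pm\epsilon\tilde\alpha_l)$ are within total variation distance $C\epsilon\eta\sqrt L$.
\end{lem}

\begin{proof}
Write $m_l^\pm$ for the means and $x=\sum_l((m_l^+)^{1/2}-(m_l^-)^{1/2})^2$. The Hellinger affinity is $e^{-x/2}$, so the squared total variation distance is at most $1-e^{-x}\le x$. Moreover,
\[
x\le2L\epsilon^2\sum_l\tilde\alpha_l^2/\tilde\nu_l\le32L\epsilon^2p^{-3}\sum_l(l+1)^4\tilde\alpha_l^2.
\]
By Parseval's identity for $\tilde h$ and $\tilde h''$, the last sum is at most $Cp^4\eta^2$.
\end{proof}

\begin{lem}\label{lem:two}
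Let $H$ and a real variable $Y$ have joint law $\Prob_+$ or $\Prob_-$. Suppose that
\begin{enumerate}
\item the two laws of $H$ are within total variation distance $1/5$;
\item $|\E_+Y-\E_-Y|\ge2\gamma$ and $\Var_\pm Y\le C_0L$;
\item under $\Prob_+$ we have $Y=Y'+a_0Z$, where $|a_0|\ge c_0$ and $Z$ is Poisson with mean at least $c_0L$, independent of $(H,Y')$.
\end{enumerate}
There are $c,L_0>0$, depending only on $c_0$ and $C_0$, such that if $L\ge L_0$, then every estimator $\hat Y(H)$ has $|\hat Y-Y|\ge c\gamma$ with probability at least $1/3$ under one of the two laws.
\end{lem}

\begin{proof}
Suppose $\gamma\ge20\sqrt{C_0L}$. By (1) and (2), under one of the laws $\hat Y$ is at distance at least $\gamma$ from the mean of $Y$ with probability at least $2/5$. By Chebyshev's inequality, $Y$ is within $\gamma/2$ of its mean with probability at least $99/100$. This proves the claim in this case.

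Otherwise, condition on $(H,Y')$. Every atom of $Z$ has mass at most $(c_0L)^{-1/2}$. So for small $c'$ and large $L$ we have $|\hat Y-Y|\ge c'\sqrt L$ with $\Prob_+$-probability at least $1/2$, and $\sqrt L\ge\gamma/(20\sqrt{C_0})$.
\end{proof}

Next we show that every nonzero local statistic responds nonlinearly to the duplication of some vertex. Given a graph $F$ and a vertex $u$, let $F_j$ be obtained by replacing $u$ with $j\ge0$ pairwise nonadjacent copies.

\begin{lem}\label{lem:twin}
If $T\not\equiv0$, there are $F$ and $u$ such that $\psi(j)=T(F_j)$ is not an affine function of $j\ge0$. Moreover,
\[
\psi(j)=a_1j+a_2+R(j)\qquad(j\ge k+1),
\]
where $R$ is a rational function vanishing at infinity whose poles are integers at most $k$.
\end{lem}

\begin{proof}
Take a graph on $m$ vertices on which $T$ is nonzero. Let $\phi(j_1,\dots,j_m)$ be the value of $T$ when vertex $i$ is replaced by $j_i\ge0$ nonadjacent copies. If $\phi$ were affine in each variable for all values of the others, it would be a polynomial. The bound $|\phi|\le\sum_ij_i$ would force its degree to be at most one. It vanishes on the coordinate axes, where the graph has no edges, so it would vanish identically. This contradicts $\phi(1,\dots,1)\ne0$ and proves the first claim.

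Now crawl $F_j$, recording the copies of $u$ only by their order of first appearance. For $j\ge k+1$ the finite set of possible records does not depend on $j$. Each kind of root occurs once or $j$ times. The number of admissible answers to a query is either constant or equal to $j-i$ for an integer $i\le k$. Each recorded answer accounts either for one of them or for all the unseen copies of $u$, whose number is $j$ minus a constant. Thus $\psi$ is rational for $j\ge k+1$, with poles as stated. Its polynomial part is affine because $|\psi(j)|\le v(F)+j$.
\end{proof}

The perturbation of the prior comes from the following function. For $\beta\ge1$ and an integer $0\le n\le k+1$, let
\begin{equation}\label{eq:h}
g(w)=\exp\Bigl(\beta-\frac{2\beta}{1-w}\Bigr),\qquad h(w)=w^n(1-w)^8g(w)=\sum_j\alpha_jw^j.
\end{equation}
On the unit disc $\Re\frac1{1-w}\ge\frac12$, so $|g|\le1$ there. Differentiating gives
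\begin{equation}\label{eq:hder}
|h^{(r)}(w)|\le C\beta^r|1-w|^{8-2r}|g(w)|\qquad(0\le r\le4,\ |w|<1).
\end{equation}
By Cauchy's estimate, $|\alpha_j|\le C\beta^4(1+j)^{-4}$. Letting $w\uparrow1$ in $h$ and $h'$ shows that $\sum_j\alpha_j=\sum_jj\alpha_j=0$.

\begin{lem}\label{lem:sep}
Let $\psi$ be as in Lemma~\ref{lem:twin}. There are $n$ and $\beta_0,c,C$, depending only on $\psi$, such that
\[
\Bigl|\sum_j\alpha_j\psi(j)\Bigr|\ge c\beta^{-C}e^{-\beta}\qquad\text{for all }\beta\ge\beta_0.
\]
\end{lem}

\begin{proof}
The affine part of $\psi$ contributes nothing to the sum. If $R\equiv0$, let $n$ be the largest index with $\psi(n)\ne a_1n+a_2$. Since $\alpha_j=0$ for $j<n$ and $\alpha_n=e^{-\beta}$, the sum is a nonzero constant times $e^{-\beta}$.

If $R\not\equiv0$, take $n=k+1$. For $j>i$ we have
\[
(j-i)^{-r}=\frac1{(r-1)!}\int_0^1w^{j-i-1}(\log1/w)^{r-1}\,dw.
\]
Expanding $R$ in partial fractions, we get
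\[
\sum_j\alpha_j\psi(j)=\int_0^1g(w)(1-w)^8\kappa(w)\,dw,
\]
where $\kappa$ is a nonzero finite linear combination of functions $w^m(\log1/w)^{m'}$ with integers $m,m'\ge0$, and does not depend on $\beta$. One of these terms dominates near zero. So on some interval $(0,w_0]$ with $w_0\le1/2$, the function $\kappa$ has constant sign and $|\kappa(w)|\ge cw^m$ for some $m$.

Now $g(w)=e^{-\beta}e^{-2\beta w/(1-w)}$. For $\beta\ge1/w_0$, the integral over $(0,w_0]$ has modulus at least that over $(0,1/\beta]$, which is at least $c\beta^{-m-1}e^{-\beta}$. The integral over $[w_0,1)$ has modulus at most $Ce^{-\beta-2\beta w_0}$. The claim follows for large $\beta$.
\end{proof}

\subsection{The minimax rate}

We can now answer the first question of the introduction.

\begin{thm}\label{thm:finite}
Let $T\not\equiv0$ be a local statistic. There are $c,C>0$, depending only on $T$ and $k$, such that the following holds. For all $N\ge1$ and $p\in(0,1/2]$, with $\lambda=\frac p{1-p}\log N$,
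\[
\frac{c\,N^{-\frac p{2(1-p)}}}{(1+\lambda)^C}\ \le\ \inf_{\hat T}\sup_{G:\,N(G)\ge N}\frac{\E|\hat T(\Smpl(G,p))-T(G)|}{v(G)}\ \le\ C(1+\lambda)^CN^{-\frac p{2(1-p)}}.
\]
The upper bound is attained by $\hat T_\lambda$, holds in $L^2$, and has constants depending only on $k$.
\end{thm}

\begin{proof}
\emph{Upper bound.} Let $f(\zeta)=\Phi_G(1/\zeta)$. By \eqref{eq:semi}, $\E\,\Phi_H(1/(p\zeta))=f(\zeta)$. For $\Re\zeta\ge1/2+\delta$, Lemma~\ref{lem:dom} and \eqref{eq:y} give
\[
|f(\zeta)|\le C\delta^{-k-1}|\zeta|^{2k+2}v(G).
\]
For $\Re\zeta=b+\delta$ and $z=1/(p\zeta)$, \eqref{eq:y} gives $y\ge\delta/(p|\zeta|^2)\ge\delta/|\zeta|^2$. Also $1/p\le2|\zeta|$. Theorem~\ref{thm:var} therefore gives
\begin{equation}\label{eq:sd}
\sd\Phi_H(1/(p\zeta))\le C\delta^{-2k-2}|\zeta|^{5k+4}K(G)^{1/2}.
\end{equation}
So Lemma~\ref{lem:interp} applies with $a=1/2$, $V=Cv(G)$ and $\Sigma=CN^{-1/2}v(G)$. Since $(b-\frac12)\lambda=\frac12\log N$, both terms in its conclusion are of order $e^{-\lambda/2}v(G)$, and $e^{-\lambda/2}=N^{-p/(2(1-p))}$.

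\emph{Lower bound.} Constants may now depend on $T$. Take $F_j$, $\psi$ and $h$ from Lemmas~\ref{lem:twin} and~\ref{lem:sep}, and put
\[
\beta=\beta_0+\lambda/2,\qquad\nu_j=(1+j)^{-4},\qquad L=C_1N,\qquad\epsilon=c_1\beta^{-4}.
\]
We will choose $C_1$ large and then $c_1$ small, in particular so small that $\epsilon|\alpha_j|\le\nu_j/2$. Under $\Prob_\pm$, let $G$ be the disjoint union, over $j\ge0$, of independent $\Poi(L(\nu_j\pm\epsilon\alpha_j))$ numbers of copies of $F_j$.

Fix $j_*$ with $\psi(j_*)\ne0$, so that $F_{j_*}$ has an edge. The sum of the squared degrees in $F_j$ is $O((1+j)^2)$, and $\sum_j\nu_j(1+j)^2<\infty$. Hence, for large $C_1$, with probability at least $9/10$ under each prior,
\begin{equation}\label{eq:good}
cL\le v(G)\le\sum_ud_G(u)^2\le CL,
\end{equation}
with constants independent of $C_1$ and $c_1$. By \eqref{eq:K}, this implies $N(G)\ge N$ when $C_1$ is large.

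We check the hypotheses of Lemma~\ref{lem:two} for $Y=T(G)$. Count the copies of the graphs $F_j$ in which exactly $l$ copies of $u$ are sampled. These counts are independent Poisson variables with means $L(\tilde\nu_l\pm\epsilon\tilde\alpha_l)$, where
\[
\tilde\nu_l=\sum_j\nu_j\binom jlp^l(1-p)^{j-l},\qquad\sum_l\tilde\alpha_lw^l=h(1-p+pw)=:\tilde h(w).
\]
Given the counts, the law of $H$ is the same under both priors.

Let $\tau$ be the time of the $(l+1)$st success in independent trials of success probability $p$. Then $\tilde\nu_l=p^{-1}\E\,\tau^{-4}\ge p^3(l+1)^{-4}$ by Jensen's inequality. For $|w|<1$,
\[
|g(1-p+pw)|\le e^{-\beta(1-p)/p}\le N^{-1/2},
\]
so \eqref{eq:hder} gives $|\tilde h|+|\tilde h''|\le Cp^2\beta^2N^{-1/2}$. By Lemma~\ref{lem:tv}, the two laws of $H$ are within distance $Cc_1\sqrt{C_1}$. This is at most $1/5$ for small $c_1$, which gives (1).

By additivity, $\Var_\pm Y\le CL$. By Lemma~\ref{lem:sep}, hypothesis (2) holds with
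\[
\gamma=L\epsilon\Bigl|\sum_j\alpha_j\psi(j)\Bigr|\ge cL(1+\lambda)^{-C}e^{-\lambda/2}.
\]
For (3), let $Z$ count the copies of $F_{j_*}$ in which no vertex is sampled. Its mean is at least $cL$ because $p\le1/2$, and it is independent of $H$ and of the rest of $G$.

Thus, under one of the priors, with probability at least $1/3-1/10$, both \eqref{eq:good} and $|\hat T-T(G)|\ge c\gamma$ hold. Hence some fixed $G$ satisfying \eqref{eq:good} has $|\hat T-T(G)|\ge c\gamma$ with probability at least $1/5$. Dividing by $v(G)\le CL$ completes the proof.
\end{proof}

\begin{remark}\label{rem:tame}
By \eqref{eq:good}, the hard graphs have of order $N$ vertices and bounded mean square degree, so the rate is the same on that smaller class. The lower bound also holds for the number of connected components. Indeed, the proof uses only additivity, the bound $|T|\le v$ and the conclusion of Lemma~\ref{lem:twin}, and stars give $\psi(j)=1[j\ge1]$.
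\end{remark}

All local statistics can be recovered at once, by a single graph.

\begin{cor}\label{cor:recover}
Let $N_n\ge1$ and $p_n\le1/2$. Consider sequences of graphs $G=G^{(n)}$ with $v(G)/d_{\max}(G)\ge N_n$.

If $p_n\log N_n\to\infty$, there is a graph $\hat G$, constructed from $\Smpl(G,p_n)$, $p_n$ and $N_n$, such that for every such sequence
\[
\frac{v(\hat G)}{v(G)}\to1\qquad\text{and}\qquad\frac{T(\hat G)}{v(\hat G)}-\frac{T(G)}{v(G)}\to0
\]
in probability, for every local statistic $T$ and for the number of connected components.

If $p_n\log N_n$ is bounded, then none of these statistics, other than zero, has an estimator with error $o_P(v(G))$ for all such sequences.
\end{cor}

\begin{proof}
There are countably many local statistics with outputs in $\{0,1\}$, say $T_1=v,T_2,\dots$, and every local statistic is a finite linear combination of them. By \eqref{eq:K} and Theorem~\ref{thm:finite}, each $T_i$ has an estimator $\hat T_i$ with error $o_P(v(G))$. Let $\hat G$ minimize
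\[
\sum_i2^{-i}\min\bigl\{1,\ |\hat T_i-T_i(G')|/v(G')\bigr\}
\]
to within $1/n$ over all nonempty graphs $G'$. The sum tends to zero in probability at $G'=G$, and hence also at $G'=\hat G$. This gives the claim for local statistics. The number of components is within $v/j$ of the number of components with at most $j$ vertices, and the latter is a local statistic.

For the converse, \eqref{eq:good} implies $v(G)/d_{\max}(G)\ge c\sqrt N$. Apply the proof of the lower bound with $N=CN_n^2$, together with Remark~\ref{rem:tame}.
\end{proof}

\section{Estimation for graphex processes}\label{sec:graphex}

We now observe $G_s$ and wish to predict $T(G_t)$, where $t\ge2s$. Put $p=s/t$. By \eqref{eq:proj}, Theorem~\ref{thm:finite} already applies conditionally on $G_t$. One can do better because $G_t$ is itself a sample from an arbitrarily large graph. This moves the left edge of the half-plane from $1/2$ to $0$.

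Write $\bar v(u)=\E\,v(G_u)$. We consider nonzero graphexes with $\E\,K(G_t)<\infty$, and define their effective size by
\[
N_t(\W)=\bar v(t)^2/\E\,K(G_t).
\]
A vertex survives $\rho$-sampling with probability at least $\rho^2$. So $\bar v$ is finite and increasing, and
\begin{equation}\label{eq:vbar}
\bar v(t/\rho)\le\rho^{-2}\bar v(t)\qquad(0<\rho\le1).
\end{equation}

\begin{lem}\label{lem:graphex}
The function $m(u)=\E\,T(G_u)$ extends analytically to $\Re u>0$, with
\[
|m(u)|\le(|u|/\Re u)^{k+1}\,\bar v(\Re u).
\]
For $0<s\le t$, $|1-z|<1$ and $y=1-|1-z|$,
\[
\E\,\Phi_{G_s}(z)=m(sz),\qquad\Var\Phi_{G_s}(z)\le C(s/t)^{-2k}y^{-4k-4}\,\E\,K(G_t).
\]
\end{lem}

\begin{proof}
Let $t'>0$. By Lemma~\ref{lem:dom} and dominated convergence, $u\mapsto\E\,\Phi_{G_{t'}}(u/t')$ is analytic on the disc $|u-t'|<t'$. By \eqref{eq:proj}, it equals $m(u)$ on $(0,t']$. These functions therefore agree on overlaps and define an extension of $m$ to the half-plane. This also proves the formula for the mean. With $u'=t'-|t'-u|$, Lemma~\ref{lem:dom} gives $|m(u)|\le(|u|/u')^{k+1}\bar v(u')$. As $t'\to\infty$ we have $u'\uparrow\Re u$, which gives the stated bound.

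Let $\phi=\Phi_{G_s}(z)$, which is integrable by Lemma~\ref{lem:dom}. Apply the first inequality of Theorem~\ref{thm:var} conditionally on $G_{ns}$, and then Lemma~\ref{lem:K}. For every integer $n\ge1$ this gives
\[
\E\bigl|\phi-\E[\phi\mid G_{ns}]\bigr|^2\le Cy^{-2k-4}\,\E\,K(G_{ys})\le C(s/t)^{-2k}y^{-4k-4}\,\E\,K(G_t).
\]
Split $[0,ns]$ into $n$ intervals of length $s$. They yield independent copies $\phi_1,\dots,\phi_n$ of $\phi$, all with the same conditional law given $G_{ns}$. Hence
\[
\E[\phi\mid G_{ns}]=\E\Bigl[\frac1n\sum_i\phi_i\Bigm|G_{ns}\Bigr]\to\E\phi\quad\text{in }L^1
\]
by the law of large numbers. Fatou's lemma along a subsequence gives the variance bound.
\end{proof}

\begin{thm}\label{thm:graphex}
Let $t\ge2s>0$, $N\ge1$ and $\lambda=(s/t)\log N$. For every local statistic $T$ and every graphex with $N_t(\W)\ge N$,
\[
\|\hat T_\lambda(G_s)-T(G_t)\|_{L^2}\le C(1+\lambda)^CN^{-s/t}\,\bar v(t).
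\]
Conversely, for every predictor $\hat v(G_s)$ of the number of vertices there is a graphex with $N_t(\W)\ge N$ and
\[
\E|\hat v(G_s)-v(G_t)|\ge c(1+\lambda)^{-3}N^{-s/t}\,\bar v(t).
\]
\end{thm}

\begin{proof}
\emph{Upper bound.} Let $f(\zeta)=m(t/\zeta)$, so that $\E\,\Phi_{G_s}(1/(p\zeta))=f(\zeta)$ for $\Re\zeta>b$. If $\Re\zeta\ge\delta$, then $\Re(t/\zeta)\le t/\delta$. So Lemma~\ref{lem:graphex} and \eqref{eq:vbar} give
\[
|f(\zeta)|\le\delta^{-k-3}|\zeta|^{k+1}\bar v(t).
\]
The variance bound of Lemma~\ref{lem:graphex} gives \eqref{eq:sd} with $\E\,K(G_t)$ in place of $K(G)$. Apply Lemma~\ref{lem:interp} with $a=0$, $V=\bar v(t)$ and $\Sigma=CN^{-1/2}\bar v(t)$. Since $b\lambda=\frac12\log N$, we get
\[
\|\hat T_\lambda-m(t)\|_{L^2}\le C(1+\lambda)^{2M}e^{-\lambda}\bar v(t).
\]
Finally, Lemma~\ref{lem:graphex} with $s=t$ and $z=1$ gives
\begin{equation}\label{eq:conc}
\sd T(G_t)\le CN^{-1/2}\bar v(t)\le Ce^{-\lambda}\bar v(t).
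\end{equation}

\emph{Lower bound.} Let $\beta=1+\lambda$. In place of \eqref{eq:h}, use
\[
h(z)=z^8(1+z)^{-10}e^{-\beta/z}\qquad(\Re z>0).
\]
For $0\le r\le4$,
\begin{equation}\label{eq:hder2}
|h^{(r)}(z)|\le C\beta^r|z|^{8-2r}(1+|z|)^{r-10}\,|e^{-\beta/z}|\le C\beta^r(1+|z|)^{-2}.
\end{equation}
So $h$ is the Laplace transform of a real function $\alpha$ on $\mathbb R_+$. Integrate by parts four times in the inversion formula, and let the contour approach the imaginary axis. This gives $|\alpha(x)|\le C\beta^4\nu(x)$, where $\nu(x)=(1+x)^{-4}$. Take $L=C_1N$ and $\epsilon=c_1\beta^{-4}$ as before, with $\epsilon|\alpha|\le\nu/2$.

Under $\Prob_\pm$, draw a Poisson process on $\mathbb R_+$ with the finite intensity $L(\nu\pm\epsilon\alpha)$. Let $I=S=0$. Let $W$ equal one on disjoint diagonal squares, one of side $x/t$ for each point $x$, and zero elsewhere. The block for $x$ yields a clique on $\Poi(x)$ points at size $t$, and on $\Poi(px)$ points at size $s$.

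All components are regular, so $N_t(\W)=\bar v(t)/(k+1)^2$, where $\bar v(t)=\sum_xx(1-e^{-x})$. For large $C_1$, with probability at least $19/20$ under each prior, we have $cL\le\bar v(t)\le CL$ and therefore $N_t(\W)\ge N$.

The numbers of blocks with $l$ points at size $s$ determine $G_s$. They are independent Poisson variables with means $L(\tilde\nu_l\pm\epsilon\tilde\alpha_l)$, where
\[
\tilde\nu_l=\int e^{-px}\frac{(px)^l}{l!}\,\nu(x)\,dx,\qquad\sum_l\tilde\alpha_lw^l=h(p(1-w))=:\tilde h(w).
\]
Jensen's inequality for a gamma variable of mean $(l+1)/p$ gives $\tilde\nu_l\ge p^3(l+1)^{-4}/16$. For $|w|<1$ and $z=p(1-w)$ we have $|z|\le2p$ and $|e^{-\beta/z}|\le e^{-\beta/(2p)}\le N^{-1/2}$. So \eqref{eq:hder2} gives $|\tilde h|+|\tilde h''|\le Cp^2\beta^2N^{-1/2}$. By Lemma~\ref{lem:tv}, the two laws of $G_s$ are within distance $1/5$ for small $c_1$.

The variable $Y=v(G_t)$ is compound Poisson under each prior, with variance at most $CL$. Since $h'(0+)=0$,
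\[
\E_+Y-\E_-Y=2L\epsilon\int x(1-e^{-x})\alpha(x)\,dx=2L\epsilon\,h'(1)=2^{-9}L\epsilon(\beta+3)e^{-\beta}.
\]
Let $Z$ count the blocks that have exactly two points at size $t$, both with labels in $(s,t]$. This is a Poisson variable with mean at least $cL$, independent of $(G_s,Y-2Z)$. So Lemma~\ref{lem:two} applies with $\gamma=cL\beta^{-3}e^{-\beta}$. As in Theorem~\ref{thm:finite}, some graphex with $N_t(\W)\ge N$ and $\bar v(t)\le CL$ then has $|\hat v-v(G_t)|\ge c\gamma$ with probability at least $1/5$.
\end{proof}

We finish by translating the effective size into conditions on the graphex. Fix $\sigma\in(0,1]$, a number $r\ge2$ with $r>1/\sigma$, and $B\ge1$. Let $\mathcal C_t$ be the class of graphexes with
\[
I+\int(D+D^r)\le B\qquad\text{and}\qquad\bar v(t)\ge t^{1+\sigma}/B.
\]

\begin{cor}\label{cor:horizon}
Let $s\to\infty$ and $t=t(s)\ge2s$. Suppose that $t=o(s\log s)$, and choose $\lambda\to\infty$ with $\lambda=o((s/t)\log s)$. Then, for every local statistic $T$,
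\[
\frac{\hat T_\lambda(G_s)-T(G_t)}{v(G_t)}\to0
\]
in probability, uniformly over $\mathcal C_t$. If $t\ne o(s\log s)$ and $B$ is sufficiently large, no predictor has this property for $T=v$.
\end{cor}

\begin{proof}
Constants may depend on $\sigma$, $r$ and $B$. A Poisson point with feature $x$ has $\Poi(tD(x))$ neighbors at size $t$, and the remaining vertices have degree one. Hence $\E\sum_ud(u)^r\le Ct^{r+1}$ for $t\ge1$. Split the sum defining $K$ according to whether $d(u)\le A$, and use $w_j\le d$ and $\sum_uw_j(u)=v$. This gives
\[
\E\,K(G_t)\le C\bigl(A\,\bar v(t)+A^{2-r}t^{r+1}\bigr).
\]
With $A=t^{1+a}$ we obtain
\[
1/N_t(\W)\le C\bigl(t^{a-\sigma}+t^{1-2\sigma-a(r-2)}\bigr).
\]
Since $r\sigma>1$, both exponents are negative when $a$ is slightly less than $\sigma$. So $N_t(\W)\ge t^c$ for large $t$. Theorem~\ref{thm:graphex} now applies with $N=e^{\lambda t/s}=s^{o(1)}$. Also $v(G_t)/\bar v(t)\to1$ in probability by \eqref{eq:conc}. This proves the first claim.

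For the converse, pass to a subsequence with $t\ge c\,s\log s$, and use the priors in the proof of Theorem~\ref{thm:graphex} with $N=t^2$. Then $(s/t)\log N$ is bounded. The expected number of points $x>t$ is $O(L/t^3)=o(1)$, so $D\le1$ with probability tending to one. Also $\int D=\sum_x(x/t)^2$ has bounded expectation. Thus, for large $B$, with probability at least $9/10$ the graphex lies in $\mathcal C_t$ and has $\bar v(t)$ of order $t^2$. Lemma~\ref{lem:two} gives an error of at least $ct^2$ with probability at least $1/3$. Since $v(G_t)/\bar v(t)\to1$ uniformly over $\mathcal C_t$, the claim follows.
\end{proof}

\begin{remark}
The predictor in Corollary~\ref{cor:horizon} does not use $\sigma$, $r$ or $B$. The generalized gamma models of Caron and Fox \cite{CF17}, with index $\sigma\in(0,1)$ and positive exponential tilting, have $D\in L^r$ for all finite $r\ge1$. They also have $\bar v(t)$ of order $t^{1+\sigma}$ \cite{CPR23}, so the corollary applies to them.
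\end{remark}

\end{document}
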